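\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\erf}{\mathrm{erf}}
\newcommand{\qdet}{\mathrm{qdet}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\qj}{\mathsf{j}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
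\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\begin{center}{\Large \textbf{A short derivation of the eigenvalue statistics\\[4pt] of the real quaternion spherical ensemble}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{24pt}

\begin{abstract}
The real quaternion spherical ensemble consists of the matrices $\bY=\bA^{-1}\bB$, with $\bA$ and $\bB$ independent $N\times N$ real quaternion Gaussian matrices. Mays found its eigenvalue jpdf and showed that its correlation functions are Pfaffians with an explicit kernel. We give a short, self-contained proof of both results, for every $N$ and with all constants.

We keep $\bA$ fixed while triangularizing $\bY$. The integral over the upper triangle is then Gaussian, and the remaining average over $\bA$ is a product of $N$ gamma integrals of the same form. A single identity in an exterior algebra gives the normalization and all the correlation functions. No Wishart Jacobian, Selberg integral, group volume, generalized Schur decomposition or Fredholm Pfaffian is needed.
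\end{abstract}

\section{Introduction and main results}

A spherical ensemble is formed from two independent Gaussian matrices by taking the ratio $\bY=\bA^{-1}\bB$. The eigenvalue statistics are known exactly for complex entries \cite{Kris2006, HKPV2009}, for real entries \cite{ForrMays2012} and, by the work of Mays \cite{Mays2013}, for real quaternion entries. This paper gives a simpler proof in the last case.

The derivation in \cite{Mays2013} has three stages. First $\bA$ is integrated out, using Wishart-type Jacobians and the Selberg integral, which leaves a matrix Cauchy density for $\bY$. Next the eigenvalue joint probability density function (jpdf) is extracted. This takes the quaternion Schur Jacobian, the volume of the symplectic group, and a recursion that integrates the Cauchy density over the upper triangle one column at a time. Finally the correlation functions are obtained from a generalized partition function, skew-orthogonal polynomials and a Fredholm quaternion determinant, with the details referred to \cite{Mays2011}. The later treatments known to us either follow this derivation of the jpdf \cite{MaysPons2017} or start from its result \cite{Forr2016, ByunForr2023}.

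Much of this work is caused by the first stage, since the Cauchy density couples the entries of the triangle. If $\bA$ is integrated out last, the integral over the triangle is Gaussian.

We recall what is needed about the real quaternions $\mathbb{H}$. An element $q=\alpha+\beta\qj$, with $\alpha,\beta\in\mathbb{C}$ and $\qj\alpha=\overline{\alpha}\qj$, is represented by
\begin{align}
\nonumber \left[\begin{array}{cc} \alpha & \beta\\ -\overline{\beta} & \overline{\alpha}\end{array}\right].
\end{align}
Diagonalizing this normal matrix by an element of $SU(2)$ gives
\begin{align}
\label{e:qdiag} q=u\,\lambda(q)\,u^{-1},\qquad |u|=1,\qquad \lambda(q):=q_0+i\,|q-q_0|,
\end{align}
where $q_0=\re\alpha$. The eigenvalues of an $N\times N$ quaternion matrix $\bX$ are those of its $2N\times 2N$ complex representative. Equivalently, they are the eigenvalues of $v\mapsto\bX v$ on $\mathbb{H}^N$, with complex scalars acting on the right. They come in conjugate pairs, and we list those in the upper half plane $\mathbb{C}_+$.

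We write $\bX^D$ for the conjugate transpose, $\|\bX\|^2=\sum|x_{jk}|^2$, and $(d\bX)$ for Lebesgue measure on the free real coordinates of $\bX$. A matrix $\bU$ is unitary if $\bU^D\bU=\1$, and multiplying on either side by such a matrix preserves the norm. By the Gram--Schmidt process, an invertible matrix is a unitary matrix times an upper triangular matrix with positive real diagonal.

\begin{definition}
Let $\bA,\bB$ be independent $N\times N$ real quaternion matrices, each with density $\pi^{-2N^2}e^{-\|\cdot\|^2}$. The \textit{real quaternion spherical ensemble} is the law of $\bY=\bA^{-1}\bB$. (The common variance of the entries cancels in the ratio, so this is the ensemble of \cite{Mays2013}.)
\end{definition}

The results are simplest after mapping $\mathbb{C}_+$ to the unit disk $\mathbb{D}$ by
\begin{align}
\label{flt} \lambda=\frac{1}{i}\,\frac{w-1}{w+1}.
\end{align}

\begin{proposition}[\cite{Mays2013}]
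\label{p:jpdf}
Almost surely $\bY$ has $N$ eigenvalues in $\mathbb{C}_+$. Listed in random order, they have the jpdf
\begin{align}
\label{e:jpdf} c_N\prod_{j=1}^N\frac{|\lambda_j-\overline{\lambda}_j|^2}{(1+|\lambda_j|^2)^{2N+2}}\prod_{j<k}|\lambda_k-\lambda_j|^2\,|\lambda_k-\overline{\lambda}_j|^2 .
\end{align}
In the variables (\ref{flt}) the jpdf is
\begin{align}
\label{e:wjpdf} \mathcal{Q}(\bw)=c_N\prod_{j=1}^N\frac{(1-|w_j|^2)^2}{(1+|w_j|^2)^{2N+2}}\prod_{j<k}|w_k-w_j|^2\,|1-w_k\overline{w}_j|^2 .
\end{align}
The constant is
\begin{align}
\label{e:cN} c_N=\frac{1}{\pi^N N!}\prod_{j=1}^N\frac{\Gamma(2N+2)}{\Gamma(2j)^2}.
\end{align}
\end{proposition}

The $n$-point correlation function is
\begin{align}
\nonumber \rho_{(n)}(w_1,\dots,w_n):=\frac{N!}{(N-n)!}\int_{\mathbb{D}^{N-n}}\mathcal{Q}(\bw)\,(dw_{n+1})\cdots(dw_N).
\end{align}
For $0\le k\le 2N-1$ put
\begin{align}
\label{e:hg} k':=2N-1-k,\qquad h_k:=\pi\,\frac{k!\,k'!\,(k'-k)}{(2N+1)!}=-h_{k'},\qquad g(w):=\frac{1-|w|^2}{(1+|w|^2)^{2N+2}}.
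\end{align}

\begin{proposition}[\cite{Mays2013}]
\label{p:correlns}
For $1\le n\le N$ and $w_1,\dots,w_n\in\mathbb{D}$,
\begin{align}
\nonumber \rho_{(n)}(w_1,\dots,w_n)=\Pf\,[K_N(w_l,w_m)]_{l,m=1,\dots,n},
\end{align}
where
\begin{align}
\label{e:kernel} K_N(w,z)=\sqrt{g(w)g(z)}\;\sum_{k=0}^{2N-1}\frac{1}{h_k}
\left[\begin{array}{cc} w^kz^{k'} & w^k\overline{z}^{\,k}\\ \overline{w}^{\,k'}z^{k'} & \overline{w}^{\,k'}\overline{z}^{\,k}\end{array}\right].
\end{align}
\end{proposition}

The Pfaffian is unchanged if the kernel is replaced by
\begin{align}
\label{e:gauge} \diag\big(u(w),u(w)^{-1}\big)\;K_N(w,z)\;\diag\big(u(z),u(z)^{-1}\big),
\end{align}
because the outer factors have determinant one. Taking $u(w)=e^{-i\pi/4}(|w|/w)^{N-1/2}$, and grouping each even $k$ with the odd index $k'$, gives the kernel as it is written in \cite[Proposition 6.1]{Mays2013}.

In Section \ref{s:mpdf} we write the density of $\bY$ as an average of Gaussians. Section \ref{s:ejpdf} proves (\ref{e:jpdf}) and (\ref{e:wjpdf}), and Section \ref{s:correlns} proves (\ref{e:cN}) and Proposition \ref{p:correlns}. The eigenvalue density and the large $N$ limits of \cite{Mays2013} are recovered in Sections \ref{s:dens} and \ref{s:slims}. Apart from linear algebra and elementary integration, we use only the change of variables formula with multiplicity \cite[Section 3.3]{EvanGari1992}: for a smooth map $\phi:\mathbb{R}^d\to\mathbb{R}^d$ and a Borel function $F\geq 0$,
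\begin{align}
\label{e:area} \int F(\phi(x))\,|\det\phi'(x)|\,(dx)=\int F(y)\;\#\phi^{-1}(y)\,(dy).
\end{align}

Several of the ideas come from earlier work. For complex matrices, Krishnapur \cite{Kris2006} also conditions on $\bA$ before triangularizing, and then identifies the jpdf by a symmetry argument. We evaluate the integral directly, using Bartlett's decomposition \cite{Bart1933} (Lemma \ref{l:tri}). That integral is a Harish transform, and its factorization is related to the harmonic analysis of complex matrix products by Kieburg and K\"osters \cite{KiebKost2016, KiebKost2019}. The Jacobian in Lemma \ref{l:jac} is calculated in the same way as Dyson's Jacobian for the Schur decomposition \cite[Appendix A.33]{Meht2004}, but in flat coordinates. Section \ref{s:correlns} applies a known method: the exterior algebra form of de Bruijn's integration formula \cite{deBr1955}, used for other ensembles by Sommers and Wieczorek \cite{SommWiec2008} and by Sinclair \cite{Sinc2012}.

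\section{Matrix probability density function}
\label{s:mpdf}

Let $\bA=\bQ\bR$ be the Gram--Schmidt factorization, and let $r_1,\dots,r_N$ be the diagonal entries of $\bR$. Then $r_j$ is the distance from the $j$th column of $\bA$ to the quaternion span of the previous columns. Given those columns, it is the length of a Gaussian vector in $4(N-j+1)$ real dimensions. Hence, as in \cite{Bart1933},
\begin{align}
\label{e:bart} r_1,\dots,r_N\ \text{are independent, and $r_j$ has density proportional to}\ r^{4(N-j)+3}e^{-r^2}.
\end{align}

Write $\delta(\bA)$ for the absolute determinant of $v\mapsto\bA v$ as a real linear map of $\mathbb{H}^N$, so that $\delta(\bA)=\prod_j r_j^4$. For fixed $\bA$, the substitution $\bB=\bA\bY$ applies this map to each of $N$ columns. The density of $\bY$ is therefore
\begin{align}
\label{e:mix} \mathcal{P}(\bY)=\pi^{-2N^2}\;\mathbb{E}\Big[\delta(\bA)^N e^{-\|\bA\bY\|^2}\Big],
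\end{align}
where the expectation is over $\bA$.

We will use (\ref{e:mix}) as it stands, but we note that the closed form in \cite{Mays2013} follows at once. With $\bM=(\1+\bY\bY^D)^{1/2}$ we have $\|\bA\|^2+\|\bA\bY\|^2=\|\bA\bM\|^2$. Taking $\bA\bM$ as the integration variable and using (\ref{e:bart}),
\begin{align}
\nonumber \mathcal{P}(\bY)=\pi^{-2N^2}\,\frac{\mathbb{E}\,[\delta(\bA)^N]}{\delta(\bM)^{2N}}=\pi^{-2N^2}\,\qdet(\1+\bY\bY^D)^{-4N}\prod_{j=1}^N\frac{\Gamma(2N+2j)}{\Gamma(2j)},
\end{align}
where $\qdet$ of a positive definite matrix is the square root of the determinant of its complex representative.

\section{Eigenvalue jpdf}
\label{s:ejpdf}

We change variables by
\begin{align}
\label{e:LTL} \bY=\bL\bT\bL^{-1},
\end{align}
where $\bL$ is lower triangular with ones on the diagonal, and $\bT$ is upper triangular with arbitrary quaternions $t_j:=t_{jj}$ on the diagonal. The pair $(\bL,\bT)$ has $N^2$ unconstrained quaternion entries, so (\ref{e:LTL}) is a polynomial map of $\mathbb{R}^{4N^2}$ to itself. The eigenvalues of $\bY$ are the numbers $\lambda_j:=\lambda(t_j)$ and their conjugates.

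\begin{lemma}
\label{l:jac}
The absolute Jacobian determinant of (\ref{e:LTL}) is
\begin{align}
\nonumber J(\vec{\lambda})=\prod_{j<k}|\lambda_k-\lambda_j|^2\,|\lambda_k-\overline{\lambda}_j|^2 .
\end{align}
Almost every $\bY$ has no real eigenvalue and has exactly $N!$ preimages.
\end{lemma}

\begin{proof}
The matrix $\bX:=\bL^{-1}d\bL$ is strictly lower triangular, and
\begin{align}
\nonumber \bL^{-1}\,d\bY\,\bL=\bX\bT-\bT\bX+d\bT .
\end{align}
Multiplication by $\bL^{\pm1}$ is a unipotent linear map, so it has determinant one. The term $d\bT$ acts as the identity on the upper triangle and does not appear below it. So we need only the determinant of the map from $\bX$ to the strictly lower part of $\bX\bT-\bT\bX$. For $k>j$,
\begin{align}
\nonumber (\bX\bT-\bT\bX)_{kj}=x_{kj}t_j-t_kx_{kj}+\sum_{m<j}x_{km}t_{mj}-\sum_{m>k}t_{km}x_{mj}.
\end{align}
The sums contain only entries of $\bX$ further from the diagonal than $x_{kj}$. The map is therefore block triangular, with diagonal blocks $x\mapsto xt_j-t_kx$. Write $t_j=u_j\lambda_ju_j^{-1}$ as in (\ref{e:qdiag}), and $x=u_k(\alpha+\beta\qj)u_j^{-1}$. The block then multiplies $\alpha$ by $\lambda_j-\lambda_k$ and $\beta$ by $\overline{\lambda}_j-\lambda_k$, which gives $J$.

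We now count preimages. The discriminant of the characteristic polynomial is a non-zero polynomial in the coordinates of $\bY$, so for almost every $\bY$ the $2N$ eigenvalues are distinct. If $\bY v=v\lambda$ then $\bY(v\qj)=(v\qj)\overline{\lambda}$, and $v,v\qj$ are independent over $\mathbb{C}$. So no eigenvalue of such a $\bY$ is real, and there is a complex basis of eigenvectors $v_1,v_1\qj,\dots,v_N,v_N\qj$. Every invariant quaternion subspace is then spanned by some of the $v_j$. Hence there are exactly $N!$ invariant complete flags, one for each ordering of the columns of $\bV:=[v_1,\dots,v_N]$.

The matrix $\bL^{-1}\bY\bL$ is upper triangular exactly when the flag spanned by the successive columns of $\bL$ is invariant. If all square submatrices of $\bV$ are invertible, Gaussian elimination shows that each of the $N!$ flags comes from exactly one $\bL$. Call $\bY$ good in this case. For any $\bY$ with distinct eigenvalues, $\bG\bY\bG^{-1}$ has eigenvector matrix $\bG\bV$, and so is good for almost every $\bG$. By Fubini's theorem there is one $\bG$ for which $\bG\bY\bG^{-1}$ is good for almost every $\bY$. Conjugation by $\bG$ preserves null sets, so almost every matrix is good.
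\end{proof}

The next lemma is the main step. It replaces the column-by-column recursion of \cite{Mays2013}.

\begin{lemma}
\label{l:tri}
There is a positive function $\kappa(\bL)$, not depending on $t_1,\dots,t_N$, such that
\begin{align}
\nonumber \int\mathcal{P}(\bL\bT\bL^{-1})\prod_{j<k}(dt_{jk})=\kappa(\bL)\prod_{j=1}^N\frac{1}{(1+|t_j|^2)^{2N+2}}.
\end{align}
\end{lemma}

\begin{proof}
Take Gram--Schmidt factorizations $\bL=\bU\bP$ and $\bA\bU=\bQ\bR$, and let $p_j$ and $r_j$ be the diagonal entries of $\bP$ and $\bR$. Since $\bA\bU$ has the same law as $\bA$, the $r_j$ satisfy (\ref{e:bart}), and $\delta(\bA)=\prod_j r_j^4$ as before. The unitary factors drop out of the norm, so
\begin{align}
\nonumber \|\bA\bL\bT\bL^{-1}\|=\|\bS\|,\qquad \bS:=\bR\bP\bT\bP^{-1}.
\end{align}
As a product of upper triangular matrices, $\bS$ is upper triangular, with $s_{jj}=r_jt_j$ and
\begin{align}
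\nonumber s_{jk}=\frac{r_jp_j}{p_k}\,t_{jk}+(\text{terms linear in entries of $\bT$ nearer the diagonal}),\qquad j<k.
\end{align}
Taking the $s_{jk}$ as integration variables gives
\begin{align}
\nonumber \int e^{-\|\bS\|^2}\prod_{j<k}(dt_{jk})=\prod_{j<k}\pi^2\left(\frac{p_k}{p_j}\right)^4\;\prod_{j=1}^N r_j^{-4(N-j)}e^{-r_j^2|t_j|^2}.
\end{align}
The first product depends only on $\bL$. By (\ref{e:mix}) it remains to multiply by $\prod_j r_j^{4N}$ and average over the $r_j$. The factor $r_j^{-4(N-j)}$ cancels the $j$-dependent power in (\ref{e:bart}), so up to a constant the $j$th average is
\begin{align}
\label{e:gamma} \int_0^\infty r^{4N+3}e^{-r^2(1+|t_j|^2)}\,dr=\frac{\Gamma(2N+2)}{2\,(1+|t_j|^2)^{2N+2}}.
\end{align}
All the integrands are non-negative, so the order of integration does not matter.
\end{proof}

Let $f\ge0$ be a symmetric Borel function of the $N$ eigenvalues. By (\ref{e:area}) and the two lemmas,
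\begin{align}
\nonumber N!\int f(\vec{\lambda})\,\mathcal{P}(\bY)\,(d\bY)=\int\kappa(\bL)\,(d\bL)\;\int_{\mathbb{H}^N}f(\vec{\lambda})\,J(\vec{\lambda})\prod_{j=1}^N\frac{(dt_j)}{(1+|t_j|^2)^{2N+2}}.
\end{align}
Taking $f=1$ shows that the integral over $\bL$ is a finite positive constant. The quaternions $t$ with $\lambda(t)=x+iy$ form a two-dimensional sphere of radius $y$, on which $|t|=|\lambda|$. So $(dt)$ becomes $4\pi y^2\,dx\,dy=\pi|\lambda-\overline{\lambda}|^2(d\lambda)$. This proves (\ref{e:jpdf}) with some constant $c_N$, whose value will come out in Section \ref{s:correlns}.

\subsection{Fractional linear transformation}

Under (\ref{flt}), with $\sigma_j:=2/|1+w_j|^2$, we have for all $j$ and $k$
\begin{align}
\nonumber |\lambda_k-\lambda_j|^2&=\sigma_j\sigma_k|w_k-w_j|^2, & 1+|\lambda_j|^2&=\sigma_j(1+|w_j|^2),\\
\nonumber |\lambda_k-\overline{\lambda}_j|^2&=\sigma_j\sigma_k|1-w_k\overline{w}_j|^2, & (d\lambda_j)&=\sigma_j^2\,(dw_j).
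\end{align}
On substituting into (\ref{e:jpdf}), the total power of $\sigma_j$ is $2+2(N-1)-(2N+2)+2=0$. This gives (\ref{e:wjpdf}), with the same $c_N$.

\section{Correlation functions}
\label{s:correlns}

We work in the exterior algebra over $\mathbb{C}$ with anticommuting generators $e_0,\dots,e_{2N-1}$. A product of $2N$ linear forms equals the determinant of their coefficients times $\Theta:=e_0e_1\cdots e_{2N-1}$. Define the linear forms
\begin{align}
\nonumber a(w):=\sqrt{g(w)}\sum_{k=0}^{2N-1}w^ke_k,\qquad b(w):=\sqrt{g(w)}\sum_{k=0}^{2N-1}\overline{w}^{\,k'}e_k .
\end{align}
Since $\overline{w}^{\,k'}=\overline{w}^{\,2N-1}(1/\overline{w})^k$, the Vandermonde identity at the points $w_1,1/\overline{w}_1,\dots,w_N,1/\overline{w}_N$ turns (\ref{e:wjpdf}) into
\begin{align}
\label{e:wedge} \mathcal{Q}(\bw)\,\Theta=c_N\;a(w_1)b(w_1)\cdots a(w_N)b(w_N).
\end{align}
Indeed, the factor $\prod_j\overline{w}_j^{\,2N-1}$ is shared among the Vandermonde differences according to $\overline{w}_j(1/\overline{w}_j-w_j)=1-|w_j|^2$ and, for $j<k$,
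\begin{align}
\nonumber \overline{w}_j^{\,2}\,\overline{w}_k^{\,2}\,(w_k-w_j)\Big(\frac{1}{\overline{w}_k}-\frac{1}{\overline{w}_j}\Big)\Big(w_k-\frac{1}{\overline{w}_j}\Big)\Big(\frac{1}{\overline{w}_k}-w_j\Big)=|w_k-w_j|^2\,|1-w_k\overline{w}_j|^2 .
\end{align}
The case where some $w_j=0$ follows by continuity.

The variables in (\ref{e:wedge}) are separated, so only one integral is needed:
\begin{align}
\label{e:Omega} \Omega:=\int_{\mathbb{D}}a(w)b(w)\,(dw)=\sum_{k=0}^{N-1}h_k\,e_ke_{k'}.
\end{align}
To check this, note that the angular integration removes all terms except the multiples of $e_ke_{k'}=-e_{k'}e_k$. With $t=|w|^2$, the coefficient of $e_ke_{k'}$ is
\begin{align}
\nonumber \pi\int_0^1\frac{(1-t)(t^k-t^{k'})}{(1+t)^{2N+2}}\,dt=\pi\int_0^\infty\frac{t^k-t^{k+1}}{(1+t)^{2N+2}}\,dt=\pi\,\frac{k!\,(k'+1)!-(k+1)!\,k'!}{(2N+1)!}=h_k .
\end{align}
Here we replaced $t$ by $1/t$ in the term containing $t^{k'}$, and then used the beta integral.

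Write $\Omega_m:=\Omega^m/m!$. Integrating $N-n$ of the variables in (\ref{e:wedge}) gives
\begin{align}
\label{e:master} \rho_{(n)}(w_1,\dots,w_n)\,\Theta=N!\,c_N\;a(w_1)b(w_1)\cdots a(w_n)b(w_n)\;\Omega_{N-n}
\end{align}
for $0\le n\le N$, where $\rho_{(0)}=1$. The case $n=0$ reads
\begin{align}
\label{e:norm} \Theta=N!\,c_N\,\Omega_N .
\end{align}
The pairs $e_ke_{k'}$ commute with everything and square to zero. Nesting them inside one another shows that their product is $\Theta$, so $\Omega_N=h_0\cdots h_{N-1}\Theta$. Therefore
\begin{align}
\nonumber \frac{1}{N!\,c_N}=\prod_{k=0}^{N-1}h_k=\prod_{j=1}^N\frac{\pi\,(2j-2)!\,(2j-1)!\,(2j-1)}{(2N+1)!}=\prod_{j=1}^N\frac{\pi\,\Gamma(2j)^2}{\Gamma(2N+2)}.
\end{align}
This is (\ref{e:cN}), and Proposition \ref{p:jpdf} is proved.

For $n\geq1$ we use the fermionic form of Wick's theorem, whose proof we include. Define a bilinear pairing of linear forms by
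\begin{align}
\nonumber \Big\langle\sum_k\alpha_ke_k,\sum_k\beta_ke_k\Big\rangle:=\sum_{k=0}^{2N-1}\frac{\alpha_k\beta_{k'}}{h_k}.
\end{align}
It is skew-symmetric because $h_{k'}=-h_k$.

\begin{lemma}
\label{l:wick}
For $0\le n\le N$ and any linear forms $x_1,\dots,x_{2n}$,
\begin{align}
\nonumber x_1\cdots x_{2n}\;\Omega_{N-n}=\Pf\,[\langle x_l,x_m\rangle]_{l,m=1,\dots,2n}\;\Omega_N .
\end{align}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\partial$ be contraction with $x_1$. That is, $\partial$ is linear, $\partial 1=0$, and $\partial(yF)=\langle x_1,y\rangle F-y\,\partial F$ for each linear form $y$. From (\ref{e:Omega}),
\begin{align}
\nonumber \partial\Omega=\sum_{k=0}^{N-1}h_k\big(\langle x_1,e_k\rangle e_{k'}-\langle x_1,e_{k'}\rangle e_k\big)=-x_1,
\end{align}
and so $\partial\Omega_{m+1}=-x_1\Omega_m$. The product $x_2\cdots x_{2n}\Omega_{N-n+1}$ has degree $2N+1$, so it is zero. Applying $\partial$ to it gives
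\begin{align}
\nonumber x_1\cdots x_{2n}\;\Omega_{N-n}=\sum_{m=2}^{2n}(-1)^m\langle x_1,x_m\rangle\;x_2\cdots\widehat{x_m}\cdots x_{2n}\;\Omega_{N-n+1},
\end{align}
where the hat marks an omitted factor. By the induction hypothesis, the right side is $\Omega_N$ times the expansion of the Pfaffian along its first row.
\end{proof}

By Lemma \ref{l:wick}, (\ref{e:master}) and (\ref{e:norm}), $\rho_{(n)}$ is the Pfaffian of the matrix with blocks
\begin{align}
\nonumber \left[\begin{array}{cc}\langle a(w_l),a(w_m)\rangle & \langle a(w_l),b(w_m)\rangle\\ \langle b(w_l),a(w_m)\rangle & \langle b(w_l),b(w_m)\rangle\end{array}\right]=K_N(w_l,w_m).
\end{align}
This proves Proposition \ref{p:correlns}.

\subsection{Eigenvalue density}
\label{s:dens}

All four sums in (\ref{e:kernel}) can be evaluated from the identity
\begin{align}
\nonumber \sum_{k=0}^{2N-1}\frac{e^{(k'-k)s/2}}{h_k}=\frac{2^{2N}N(2N+1)}{\pi}\,\Phi(s),\qquad \Phi(s):=\int_0^{s/2}\cosh^{2N-1}v\;dv,\qquad s\in\mathbb{C}.
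\end{align}
It holds because both sides vanish at $s=0$, and their derivatives agree by the binomial theorem. Put $w=e^{-\xi}$ and $z=e^{-\eta}$, so that $w^k=e^{-(N-1/2)\xi}\,e^{(k'-k)\xi/2}$. With $u(w)=e^{i(N-1/2)\im\xi}$, the kernel (\ref{e:gauge}) becomes
\begin{align}
\label{e:Kint} \widetilde{K}_N(w,z)=\frac{N(2N+1)}{2\pi}\,\mu(\re\xi)\,\mu(\re\eta)
\left[\begin{array}{cc}\Phi(\xi-\eta) & \Phi(\xi+\overline{\eta})\\ \Phi(-\overline{\xi}-\eta) & \Phi(-\overline{\xi}+\overline{\eta})\end{array}\right],
\end{align}
where $\mu(s):=e^s(\sinh s)^{1/2}/\cosh^{N+1}s$.

The density is the upper right entry at $z=w$. For $|w|=r=e^{-s}$ it is
\begin{align}
\nonumber \rho_{(1)}(w)=g(w)\sum_{k=0}^{2N-1}\frac{r^{2k}}{h_k}=\frac{2N(2N+1)}{\pi(1+r^2)^2}\,\tanh s\int_0^s\left(\frac{\cosh v}{\cosh s}\right)^{2N-1}dv .
\end{align}
These are the two expressions in \cite{Mays2013}, where the integration variable is $\gamma=1-e^{-2v}$.

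For the large $N$ limit, substitute $v=s-y/(2N-1)$. The integrand tends to $e^{-y\tanh s}$, and by convexity of $\log\cosh$ it is at most $e^{-y(\log\cosh s)/s}$. By dominated convergence, $2N-1$ times the integral tends to $\coth s$. Hence for $0<r<1$
\begin{align}
\nonumber \rho_{(1)}(w)\mathop{\sim}\limits_{N\to\infty}\frac{2N}{\pi(1+r^2)^2},
\end{align}
which is uniform after stereographic projection. The same holds at $r=0$, where $\rho_{(1)}=1/h_0$.

\subsection{Scaled limit}
\label{s:slims}

Let $\epsilon=2\sqrt{\pi/N}$, and set $w=1+i\epsilon W$ and $z=1+i\epsilon Z$ with $W,Z\in\mathbb{C}_+$ fixed. Then $\xi=-i\epsilon W+O(\epsilon^2)$ and $\eta=-i\epsilon Z+O(\epsilon^2)$. Since $\cosh^N(\epsilon x)\to e^{2\pi x^2}$ locally uniformly in $x\in\mathbb{C}$, we have
\begin{align}
\nonumber \frac{\mu(\re\xi)}{\sqrt{\epsilon}}\to\sqrt{\im W}\,e^{-2\pi(\im W)^2},\qquad \frac{\Phi(-i\epsilon x)}{\epsilon}\to\frac{1}{2i}\int_0^xe^{-\pi t^2}dt=\frac{\erf(\sqrt{\pi}\,x)}{4i},
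\end{align}
the second limit also being locally uniform. Substituting into (\ref{e:Kint}),
\begin{align}
\nonumber \frac{4\pi}{N}\,\widetilde{K}_N(w,z)\to{}&\frac{4\pi}{i}\sqrt{\im W\,\im Z}\;e^{-2\pi((\im W)^2+(\im Z)^2)}\\
\nonumber &\times\left[\begin{array}{cc}\erf\big(\sqrt{\pi}(W-Z)\big) & \erf\big(\sqrt{\pi}(W-\overline{Z})\big)\\[2pt] \erf\big(\sqrt{\pi}(\overline{W}-Z)\big) & \erf\big(\sqrt{\pi}(\overline{W}-\overline{Z})\big)\end{array}\right].
\end{align}
So the rescaled correlation functions $(4\pi/N)^n\rho_{(n)}$ converge to the Pfaffians of this kernel. Its upper right entry is the limit found in \cite[Proposition 6.2]{Mays2013}, where it is matched with the real quaternion Ginibre kernel of \cite{Kanz2002}.

\section{Discussion}

The proof explains why every eigenvalue carries the same weight, although the Gram--Schmidt lengths $r_j$ have different laws. Compared with $r_N$, the length $r_j$ has $4(N-j)$ extra degrees of freedom. Row $j$ of $\bT$ has exactly $4(N-j)$ real coordinates off the diagonal, and integrating them removes this excess.

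The same cancellation occurs if the law of $(\bA,\bB)$ is reweighted by $\delta(\bA)^{p}\,\delta(\bB)^{q}$ with $p,q\ge0$. Since $\delta(\bB)=\delta(\bA)\prod_j|t_j|^4$, the only change is a factor $r^{4(p+q)}|t_j|^{4q}$ in the integrand of (\ref{e:gamma}). The weight $(1+|\lambda|^2)^{-2N-2}$ in (\ref{e:jpdf}) then becomes $|\lambda|^{4q}(1+|\lambda|^2)^{-2(N+p+q+1)}$. Up to normalization, this is the jpdf of the induced spherical ensemble of \cite{MaysPons2017}.

Another way to avoid the Cauchy density is to triangularize $\bA$ and $\bB$ simultaneously. This is done for complex matrices in \cite{ARRS2016}, and the corresponding decomposition for quaternion products is used in \cite{Ipse2013}. That route needs the Jacobian of the generalized Schur decomposition, which involves two unitary matrices modulo a diagonal subgroup, together with the Jacobians for inverting full and triangular matrices. Here only one matrix is triangularized by conjugation, and every integral is over a Euclidean space or a half line.

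\begin{thebibliography}{99}

\bibitem{ARRS2016} K.~Adhikari, N.~K.~Reddy, T.~R.~Reddy and K.~Saha, Determinantal point processes in the plane from products of random matrices, \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016); arXiv:1308.6817.

\bibitem{Bart1933} M.~S.~Bartlett, On the theory of statistical regression, \textit{Proc. Roy. Soc. Edinburgh} \textbf{53} (1933).

\bibitem{deBr1955} N.~G.~de Bruijn, On some multiple integrals involving determinants, \textit{J. Indian Math. Soc.} \textbf{19} (1955).

\bibitem{ByunForr2023} S.-S.~Byun and P.~J.~Forrester, Spherical induced ensembles with symplectic symmetry, \textit{SIGMA} \textbf{19} (2023), 033; arXiv:2209.01934.

\bibitem{EvanGari1992} L.~C.~Evans and R.~F.~Gariepy, \textit{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Forr2016} P.~J.~Forrester, Analogies between random matrix ensembles and the one-component plasma in two-dimensions, \textit{Nucl. Phys. B} \textbf{904} (2016); arXiv:1511.02946.

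\bibitem{ForrMays2012} P.~J.~Forrester and A.~Mays, Pfaffian point process for the Gaussian real generalised eigenvalue problem, \textit{Probab. Theory Related Fields} \textbf{154} (2012); arXiv:0910.2531.

\bibitem{HKPV2009} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, \textit{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, American Mathematical Society, 2009.

\bibitem{Ipse2013} J.~R.~Ipsen, Products of independent quaternion Ginibre matrices and their correlation functions, \textit{J. Phys. A} \textbf{46} (2013); arXiv:1301.3343.

\bibitem{Kanz2002} E.~Kanzieper, Eigenvalue correlations in non-Hermitean symplectic random matrices, \textit{J. Phys. A} \textbf{35} (2002).

\bibitem{KiebKost2016} M.~Kieburg and H.~K\"osters, Exact relation between singular value and eigenvalue statistics, \textit{Random Matrices Theory Appl.} \textbf{5} (2016); arXiv:1601.02586.

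\bibitem{KiebKost2019} M.~Kieburg and H.~K\"osters, Products of random matrices from polynomial ensembles, \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019); arXiv:1601.03724.

\bibitem{Kris2006} M.~Krishnapur, \textit{Zeros of Random Analytic Functions}, PhD thesis, University of California, Berkeley, 2006; arXiv:math/0607504.

\bibitem{Mays2011} A.~Mays, \textit{A Geometrical Triumvirate of Real Random Matrices}, PhD thesis, University of Melbourne, 2011; arXiv:1202.1218.

\bibitem{Mays2013} A.~Mays, A real quaternion spherical ensemble of random matrices, \textit{J. Stat. Phys.} \textbf{153} (2013); arXiv:1209.0888. Proposition numbers refer to the arXiv version.

\bibitem{MaysPons2017} A.~Mays and A.~Ponsaing, An induced real quaternion spherical ensemble of random matrices, \textit{Random Matrices Theory Appl.} \textbf{6} (2017); arXiv:1606.06000.

\bibitem{Meht2004} M.~L.~Mehta, \textit{Random Matrices}, 3rd ed., Elsevier, 2004.

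\bibitem{Sinc2012} C.~D.~Sinclair, Ensemble averages when $\beta$ is a square integer, \textit{Monatsh. Math.} \textbf{166} (2012).

\bibitem{SommWiec2008} H.-J.~Sommers and W.~Wieczorek, General eigenvalue correlations for the real Ginibre ensemble, \textit{J. Phys. A} \textbf{41} (2008); arXiv:0806.2756.

\end{thebibliography}

\end{document}
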